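# JIMWLK evolution with massive quarks to all orders in $\alpha_sN_f$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quark mass dependence of the JIMWLK Hamiltonian has so far been known at NLO, where the kernels were left as integrals over Bessel functions. We compute the Hamiltonian to all orders in $\alpha_sN_f$, at leading order in $1/N_f$, for arbitrary quark masses and any $N_c$. In momentum space both of its kernels are elementary functions. We also obtain the complete leading term of the heavy quark expansion of the nonlinear NLO Hamiltonian. It is of order $\ln m/m^2$, and not exponentially small as previously suggested. In the linear regime we derive the BFKL kernel with full mass dependence. Acting on a distribution with anomalous dimension $\gamma$, a heavy flavour decouples only as $(k^2/m^2)^\gamma$.

## 1 Introduction

When a dilute projectile scatters on a dense target, an observable $\mathcal O$ changes with rapidity according to the JIMWLK equation [1],

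$$\dot{\mathcal O}=-H\,\mathcal O. \tag{1.1}$$

It reduces to the BK equation [2] at large $N_c$ and to the BFKL equation [3] for weak target fields.

For massless quarks much is known beyond leading order (LO). The NLO equations were derived in [4, 5]. Chains of quark loops were summed to all orders in [6, 7, 8], and the corresponding BFKL equation was obtained in [9]. More recently, the non-conformal part of the planar three-loop kernel has been computed and checked at large $N_f$ [10]. Resummations of collinear logarithms are also being developed [11], but we will not need them here.

Less is known about masses. Fits to data usually include them by switching the number of flavours in the running coupling [12]. In the linear regime, the emission of a massive pair was computed in [13, 14], and was combined in [14] with the virtual corrections in the massless limit. The closest work to ours is that of Dai and Lublinsky [15], who derived the NLO JIMWLK kernels with massive quarks. Their kernels contain an integral over the quark momentum fraction which they could not perform. They reported no simplification for heavy quarks, and inferred decoupling from the exponential fall-off of the Bessel functions.

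This paper extends [15] in three ways.

1. We obtain every term of order $\alpha_s(\alpha_sN_f)^n$ in $H$, for arbitrary masses, with all loop and momentum fraction integrals done. The result is Eq. (3.11), with the kernels (3.8) and (3.13). The case $n=1$ is the problem solved in [15], and the massless case is that of [6, 7]. To our knowledge the mass dependence for $n\ge2$ is new.
2. We derive the $1/m^2$ term of the nonlinear NLO Hamiltonian, including the constants under its logarithms, Eq. (3.19).
3. We obtain the forward BFKL equation with masses to all orders in $\alpha_sN_f$, Eq. (3.23), and its NLO characteristic function for arbitrary $k^2/m^2$, Eq. (3.25).

Section 2 sets up the light-cone wave function (LCWF) at large $N_f$. Section 3 contains the calculation, and Section 4 our conclusions. Technical steps are given in the Appendices.

## 2 The LCWF at large $N_f$

### 2.1 Conventions and power counting

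We write $\int_x=\int d^2x$ for coordinates and $\int_k=\int d^2k/(2\pi)^2$ for momenta, and

$$X=x-z,\quad X'=x-z',\quad Y=y-z,\quad Y'=y-z',\quad Z=z-z'.$$

The target is described by fundamental Wilson lines $S$, with $S_A^{ab}=2\,\mathrm{tr}[t^aSt^bS^\dagger]$. The operators $J_L^a$ and $J_R^a$ replace $S$ by $t^aS$ and $St^a$. They act on the observable only. At LO, $H=\int_{x,y,z}\mathcal K^{\rm LO}\mathcal J$ with

$$\mathcal K^{\rm LO}=\frac{\alpha_s}{2\pi^2}\frac{X\cdot Y}{X^2Y^2},\qquad \mathcal J=J_L^a(x)J_L^a(y)+J_R^a(x)J_R^a(y)-2J_L^a(x)S_A^{ab}(z)J_R^b(y). \tag{2.1}$$

Loops are regulated in $d=2-\epsilon$ transverse dimensions. The bare coupling is $\alpha_0=g^2/4\pi$, and $\alpha_s$ is the $\overline{\rm MS}$ coupling at the scale $\mu$.

To count powers at fixed $g^2N_f$, shrink every quark loop to a point. A connected graph with $j$ attachments to the valence charges and $l$ remaining loops is of order $g^{2(j-1+l)}$. Tadpoles, including graphs with $j=1$, involve lines with $k^+=0$, which belong to the target field. The leading graphs therefore have $j=2$ and $l=0$. They are single chains of quark loops. Since all partons have positive $k^+$, such a chain consists at any light-cone time of one gluon or one $q\bar q$ pair.

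### 2.2 The soft sector

By this counting, we need the LCWF only to first order in the valence charge $\rho$:

$$|\Psi\rangle=\mathcal C|0\rangle-\int\frac{dk^+}{\sqrt{k^+}}\int\frac{d^2k}{2\pi}\,\rho^a(-k)\,|\psi^a(k)\rangle. \tag{2.2}$$

The total momentum $k^+$ runs over the rapidity window, and $\mathcal C$ is fixed by the norm. The state $|\psi^a(k)\rangle$ has a gluon component $\psi^i(k)$ and a colour octet pair component $\psi$.

The quark has momentum fraction $\xi$. We set $\bar\xi=1-\xi$ and $u=\xi\bar\xi$. The transverse momenta of the quark and antiquark are $q_1=p+\xi k$ and $q_2=-p+\bar\xi k$. For each flavour $f$, $\psi$ is a $2\times2$ helicity matrix, and the scalar product of pair amplitudes is

$$(F,G)=\sum_f\int_0^1d\xi\int_p\tfrac12\,\mathrm{tr}\,F^\dagger G. \tag{2.3}$$

The factor $\frac12$ comes from the colour trace.

On the good spinor components, bilinears in the Dirac matrices $\alpha_1,\alpha_2,\beta$ act as bilinears in Pauli matrices. It is thus convenient to treat the mass as a third component of momentum. We write $\vec p=(p,m)$ and $\hat p=\vec\sigma\cdot\vec p$, and define

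$$E=p^2+m^2+uk^2,\qquad v^i=\bar\xi\,\hat p\,\sigma^i-\xi\,\sigma^i\hat p. \tag{2.4}$$

The gluon and the pair have energies $k^2/2k^+$ and $E/(2k^+u)$. For states normalized to delta functions, the matrix elements of the light-cone Hamiltonian $P^-$ given in [15] become

$$\langle g_i^a|P^-|0\rangle=\frac{g\,k^i\rho^a(-k)}{4\pi^{3/2}(k^+)^{3/2}},\qquad \langle q\bar q|P^-|0\rangle=\frac{g^2t^a\rho^a(-k)}{8\pi^3(k^+)^2},$$

$$\langle q\bar q|P^-|g_i^a\rangle=-\frac{g\,t^a}{8\pi^{3/2}(k^+)^{3/2}}\,\frac{v^i}{u}\,\delta^{(3)}(k-q_1-q_2). \tag{2.5}$$

Passing to the measure (2.3) multiplies pair amplitudes by $2\pi\sqrt{k^+}$. After multiplication by $2k^+$, the eigenvalue equation at first order in $\rho$ reads

$$(k^2+\Delta)\,\psi^i-\sqrt{\alpha_0}\,(v^i/u,\psi)=2\sqrt{\alpha_0}\,k^i, \tag{2.6}$$

$$\frac Eu\,\psi-\frac{\sqrt{\alpha_0}}{u}\,v^i\psi^i+4\alpha_0\,(1,\psi)=4\alpha_0. \tag{2.7}$$

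Here $\Delta$ is the counter term that keeps the gluon massless [15, 16].

The last term on the left of (2.7) is the instantaneous annihilation of one pair into another. It was not needed at NLO. Its coefficient is fixed because the Coulomb part of the Hamiltonian is a perfect square, namely that of $k^i\psi^i+2\sqrt{\alpha_0}\,(1,\psi)+2\sqrt{\alpha_0}\,\rho$. The cross terms with $\rho$ in this square are the right-hand sides of (2.6) and (2.7).

### 2.3 From the LCWF to the Hamiltonian

The Hamiltonian is minus the coefficient of the rapidity interval in $\langle\Psi|\hat S-1|\Psi\rangle$ [5, 15]. Let $|\psi_y^a\rangle$ be the state emitted by a charge at $y$. The norm $\mathcal C$ supplies the virtual terms, so that

$$H=\int_{x,y}\Big\{\tfrac12\langle\psi_x^a|\psi_y^b\rangle\big[J_L^a(x)J_L^b(y)+J_R^a(x)J_R^b(y)\big]-\langle\psi_x^a|\hat S|\psi_y^b\rangle J_L^a(x)J_R^b(y)\Big\}. \tag{2.8}$$

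A gluon at $z$ scatters with $S_A^{ab}(z)$. A pair at $z,z'$ scatters with

$$U^{ab}(z,z')=2\,\mathrm{tr}[t^aS(z)t^bS^\dagger(z')].$$

## 3 JIMWLK with massive quarks to all orders

### 3.1 The resummed LCWF

Define

$$\Pi(k^2)=4\,(1,u/E)=\frac1\pi\sum_f\int_0^1d\xi\,u\Big[\frac2\epsilon-\ln\frac{m_f^2+uk^2}{\mu^2}\Big]. \tag{3.1}$$

Appendix A shows that the same function gives the transverse self-energy, and that the two channels do not mix:

$$\Delta\,\delta^{ij}-\alpha_0\,(v^i/u,v^j/E)=\alpha_0k^2\Pi\,\delta^{ij},\qquad (1,v^i/E)=0. \tag{3.2}$$

Equation (2.7) gives $\psi=(\sqrt{\alpha_0}\,v^i\psi^i+uc)/E$, where $c=4\alpha_0[1-(1,\psi)]$. By (3.1) and (3.2), $c=4\alpha_0-\alpha_0\Pi c$. Equation (2.6) becomes $k^2(1+\alpha_0\Pi)\psi^i=2\sqrt{\alpha_0}\,k^i$. Both are solved in terms of

$$D(k)=\frac{\alpha(k^2)}{k^2},\qquad \frac1{\alpha(k^2)}=\frac1{\alpha_0}+\Pi(k^2). \tag{3.3}$$

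Coupling renormalization removes the pole, leaving

$$\alpha(k^2)=\frac{\alpha_s}{1-\alpha_sL(k^2)},\qquad L(k^2)=\frac1\pi\sum_f\Big[\frac16\ln\frac{m_f^2}{\mu^2}+P\Big(\frac{k^2}{m_f^2}\Big)\Big], \tag{3.4}$$

$$P(t)=\int_0^1d\xi\,u\ln(1+ut)=\frac16\Big[\frac4t-\frac53+\Big(1-\frac2t\Big)\beta\ln\frac{\beta+1}{\beta-1}\Big],\qquad \beta=\sqrt{1+\frac4t}. \tag{3.5}$$

The wave function is then

$$\psi^i=\frac{2D(k)}{\sqrt{\alpha_0}}\,k^i,\qquad \psi=2D(k)\,A,\qquad A=\frac{k^iv^i+2uk^2}{E}. \tag{3.6}$$

As a check, $2\sqrt{\alpha_0}\,k^i\psi^i+4\alpha_0(1,\psi)=4\alpha_0$. The energy shift of order $\rho^2$ therefore cancels the instantaneous $\rho\rho$ interaction, as it does at LO, and generates no phase.

Now introduce $\vec q_1=(q_1,m)$ and $\vec q_2=(q_2,-m)$, with $a_i=q_i^2+m^2$. Then $\hat k=k^i\sigma^i=\hat q_1+\hat q_2$ and $\hat p=\hat q_1-\xi\hat k=\bar\xi\hat k-\hat q_2$. Hence

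$$k^iv^i+2uk^2=\bar\xi\,\hat q_1\hat k+\xi\,\hat k\hat q_2=E+\hat q_1\hat q_2,$$

and

$$A=1+\frac{\hat q_1\hat q_2}{E},\qquad E=\bar\xi a_1+\xi a_2. \tag{3.7}$$

At fixed $q_1,q_2$, the fraction $\xi$ enters only through one linear denominator. These variables were used for massless quarks in [9], and for the integrated kernel in [15].

### 3.2 From $\psi$ to $\mathcal K_{q\bar q}$

Primes will denote momenta in the conjugate amplitude. The pair contributes to (2.8) through the kernel

$$\mathcal K_{q\bar q}(x,y,z,z')=2\int_{q_1,q_2,q_1',q_2'}e^{iq_1'\cdot X+iq_2'\cdot X'-iq_1\cdot Y-iq_2\cdot Y'}\,D(k)D(k')\sum_fw_f, \tag{3.8}$$

where $k=q_1+q_2$, $k'=q_1'+q_2'$ and $w=\int_0^1d\xi\,\frac12\mathrm{tr}A'^\dagger A$. Let

$$\ell(a,b)=\frac{\ln(a/b)}{a-b}.$$

Then $\int d\xi/E=\ell(a_1,a_2)$. The substitution $\xi/\bar\xi\to s$ gives $\int d\xi/(EE')=\ell(a_1a_2',a_2a_1')$. Taking the trace of four Pauli matrices, we find

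$$\begin{aligned}w={}&1+\vec q_1\!\cdot\vec q_2\;\ell(a_1,a_2)+\vec q_1^{\,\prime}\!\cdot\vec q_2^{\,\prime}\;\ell(a_1',a_2')\\&+\Big[(\vec q_1\!\cdot\vec q_2)(\vec q_1^{\,\prime}\!\cdot\vec q_2^{\,\prime})-(\vec q_1\!\cdot\vec q_2^{\,\prime})(\vec q_2\!\cdot\vec q_1^{\,\prime})+(\vec q_1\!\cdot\vec q_1^{\,\prime})(\vec q_2\!\cdot\vec q_2^{\,\prime})\Big]\,\ell(a_1a_2',a_2a_1').\end{aligned} \tag{3.9}$$

It follows that $\mathcal K_{q\bar q}$ is real, and symmetric under $x\leftrightarrow y$ and under $z\leftrightarrow z'$. With the conventions of the Hamiltonian in [15], the kernel $K_{q\bar q}$ corresponds to $-2\mathcal K_{q\bar q}$.

### 3.3 The kernel $\mathcal K_{JSJ}$ and the full Hamiltonian

The pair kernel grows as $1/Z^2$ at small $Z$. To isolate this divergence, use the symmetry in $z\leftrightarrow z'$ and the identity

$$\tfrac12[U(z,z')+U(z',z)]=\tfrac12[S_A(z)+S_A(z')]-R(z,z'),$$

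$$R^{ab}(z,z')=\mathrm{tr}\Big[t^a\big(S(z)-S(z')\big)\,t^b\big(S(z)-S(z')\big)^\dagger\Big]. \tag{3.10}$$

This is the symmetrized form of Balitsky's subtraction [6]. Equation (2.8) becomes

$$\boxed{\;H=\int_{x,y,z}\mathcal K_{JSJ}\;\mathcal J+2\int_{x,y,z,z'}\mathcal K_{q\bar q}\;J_L^a(x)\,R^{ab}(z,z')\,J_R^b(y)\;} \tag{3.11}$$

Since $R=O(Z^2)$, the second term is UV finite. The kernel $\mathcal K_{JSJ}$ is the sum of the gluon contribution and $\int_{z'}\mathcal K_{q\bar q}$, and it includes the LO term.

The $z'$ integral sets $q_2'=q_2$. The square bracket in (3.9) then equals $a_2\,\vec q_1\cdot\vec q_1^{\,\prime}$, and the function multiplying it equals $\ell(a_1,a_1')/a_2$. Therefore

$$w=b(\vec q_1,-\vec q_2)+b(\vec q_1^{\,\prime},-\vec q_2)-b(\vec q_1,\vec q_1^{\,\prime}),\qquad b(\vec q,\vec q^{\,\prime})=1-\vec q\cdot\vec q^{\,\prime}\,\ell(\vec q^{\,2},\vec q^{\,\prime2}). \tag{3.12}$$

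In each term both arguments have third component $m$. They differ by $k$, $k'$ and $k-k'$ respectively.

Consider the first term. Write $\ell$ again as a $\xi$ integral, and put the arguments in the form $\vec p+\xi k$ and $\vec p-\bar\xi k$. The integrand of $b$ is then $[2uk^2+(1-2\xi)\,p\cdot k]/E$. Its integral over $p$ and $\xi$, summed over flavours, is $\frac12k^2\Pi(k^2)$. Shifts of the loop momentum are allowed in $d$ dimensions, so the other two terms follow in the same way.

The pair thus contributes

$$D(k)D(k')\big[k^2\Pi(k^2)+k'^2\Pi(k'^2)-(k-k')^2\Pi\big((k-k')^2\big)\big].$$

By (3.6), the gluon contributes $2D(k)D(k')\,k\cdot k'/\alpha_0$. This is the same expression with $\Pi$ replaced by $1/\alpha_0$. In the sum each term combines into $1/D$, and all poles cancel:

$$\boxed{\;\mathcal K_{JSJ}=\int_{k,k'}e^{ik'\cdot X-ik\cdot Y}\Big[D(k)+D(k')-\frac{D(k)D(k')}{D(k-k')}\Big]\;} \tag{3.13}$$

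Equations (3.8), (3.9), (3.11) and (3.13) are our main result. They are understood as power series in $\alpha_s$, so the Landau pole of (3.4) plays no role.

Let $V(X)=\int_ke^{ik\cdot X}D(k)$, and let $D^{-1}$ be the operator that multiplies by $1/D$ in momentum space. An equivalent form of (3.13) is

$$\int_z\mathcal K_{JSJ}\,f(z)=V(x-y)\,[f(x)+f(y)]-\int_zV(X)V(Y)\,(D^{-1}f)(z). \tag{3.14}$$

The infrared divergent constant in $V$ drops out for colour singlet observables. For $x=y$ the first term is absent, because $\mathcal J(x,x,x)=0$.

Any fixed order follows by expansion. For example, write $L=L(k^2)$, $L'=L(k'^2)$ and $L_-=L\big((k-k')^2\big)$. The $\alpha_s^3N_f^2$ term of the bracket in (3.13) is

$$\alpha_s^3\Big\{\frac{L^2}{k^2}+\frac{L'^2}{k'^2}-\frac{(k-k')^2}{k^2k'^2}\big[L^2+LL'+L'^2-L_-(L+L')\big]\Big\}. \tag{3.15}$$

At the same order, $D(k)D(k')$ in (3.8) is replaced by $\alpha_s^3(L+L')/(k^2k'^2)$.

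For massless quarks at order $\alpha_s^2$, our kernels agree with Eqs. (25) and (30) of [9], whose overall normalization is twice ours.

### 3.4 The NLO kernels in coordinate space

At NLO the flavours add, and the large $N_f$ limit involves no approximation for the mass dependence. We consider one flavour and set $\mu=m$. Then $\alpha_s$ is the coupling of the theory without that flavour. A general $\mu$ adds $\frac{\alpha_s}{6\pi}\ln(m^2/\mu^2)\,\mathcal K^{\rm LO}$ to the kernel.

Let $\mathsf X=X^1+iX^2$ and $\mathsf Y=Y^1+iY^2$. In Appendix B we find that the flavour contributes

$$\begin{aligned}\delta\mathcal K_{JSJ}=\frac{\alpha_s^2}{2\pi^3}\bigg\{&\frac{X\cdot Y}{4X^2Y^2}\big[g_1(m|X|)+g_1(m|Y|)\big]\\&+\frac{h(m|X|)}{2X^2}\ln\frac{(X-Y)^2}{Y^2}+\frac{h(m|Y|)}{2Y^2}\ln\frac{(X-Y)^2}{X^2}\\&+\int_0^\infty\frac{ds}{s}\,h(m\sqrt s)\Big[\mathrm{Re}\,\frac{\theta(X^2-s)-\theta(s-Y^2)}{\mathsf X\bar{\mathsf Y}-s}-\frac{X\cdot Y}{X^2Y^2}\Big]\bigg\}.\end{aligned} \tag{3.16}$$

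The function $g_1$ appears in [15] as a double integral. Both it and $h$ are bilinear in the Bessel functions $K_\nu=K_\nu(x)$:

$$\begin{aligned}g_1(x)&=\tfrac29\big[(4x^4+3x^2)K_0^2+(4x^3+6x)K_0K_1-(4x^4+5x^2)K_1^2\big],\\h(x)&=\tfrac16x^2\big[(1+2x^2)K_1^2-2xK_0K_1-2x^2K_0^2\big].\end{aligned} \tag{3.17}$$

For the pair, let $W=\xi z+\bar\xi z'-y$ and $\Xi^2=Z^2+W^2/u$. The Fourier transform of (3.6), by (D.1), is

$$\psi_y=\frac{\alpha_s}{2\pi^2}\bigg\{\frac{iW^i}{W^2}\,v^i\Big|_{p\to-i\nabla_Z}\big[K_0(m|Z|)-K_0(m\Xi)\big]+\frac{2m}{\Xi}K_1(m\Xi)\bigg\}, \tag{3.18}$$

and $\mathcal K_{q\bar q}=\frac14\int d\xi\,\mathrm{tr}\,\psi_x^\dagger\psi_y$.

Our momentum space integrand agrees with that of [15]. We differ from their first coordinate space formula in the term $H_5$, which contains two factors of $K_0(m|Z|)-K_0(m\Xi)$. In that normalization, (3.18) gives it the coefficient $m^2$ rather than $4m^2$. The next subsection provides an independent check of this coefficient.

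### 3.5 The heavy quark limit

At fixed separated points, $\mathcal K_{q\bar q}$ does vanish exponentially as $m\to\infty$. The Hamiltonian, however, integrates over pairs of size $|Z|\sim1/m$, and these are suppressed only by a power.

Let $S$ be smooth and equal to 1 outside a disc. Let the observable be built from Wilson lines at finitely many distinct points. For small pairs, $R\simeq Z^iZ^jR_{ij}$, where

$$R^{ab}_{ij}=\tfrac12\,\mathrm{tr}[t^a\,\partial_iS\,t^b\,\partial_jS^\dagger]+(i\leftrightarrow j).$$

Appendix C shows that the NLO contribution of a heavy flavour is

$$\boxed{\;\delta H=\frac{\alpha_s^2}{\pi^3m^2}\int_{x,y,z}\frac{X^iY^j}{X^2Y^2}\,J_L^a(x)\Big[-\frac{\delta^{ij}}{30}\nabla^2S_A^{ab}(z)+\frac{4\delta^{ij}R^{ab}_{ll}(z)-R^{ab}_{ij}(z)}{18}\Big]J_R^b(y)+o(m^{-2})\;} \tag{3.19}$$

When both $J$'s act on the same Wilson line, the $z$ integral is restricted to $|X|>r_1$ in the first term and to $|X|>r_2$ in the second. These radii are not arbitrary cutoffs. They are fixed by the exact kernels:

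$$r_1^2=\frac{c_0^2}{m^2}\,e^{-77/30},\qquad r_2^2=\frac{c_0^2}{m^2}\,e^{-41/21},\qquad c_0=2e^{-\gamma_E}. \tag{3.20}$$

The leading correction is thus of order $\ln m/m^2$.

The second term of (3.19) can be compared with pair production by real photons. Averaged over directions, its tensor is proportional to the Bethe–Heitler factor $\frac49+\frac13=\frac79$, in which the $\frac13$ comes from the $H_5$ term. The constant in $r_2$ matches the slope of the photoproduction impact factor of [13], which is proportional to

$$\frac{7-5\gamma}{3-2\gamma}\,\frac{\Gamma(1-\gamma)^3\,\Gamma(1+\gamma)}{\Gamma(2-2\gamma)}=\frac73\Big(1+\frac{41}{21}\gamma+\dots\Big).$$

For the dipole $s_{12}=\mathrm{tr}[S(x_1)S^\dagger(x_2)]/N_c$ at large $N_c$, the Fierz identity turns (3.19) into a correction to the BK equation:

$$\delta\dot s_{12}=\frac{\alpha_s^2N_c}{\pi^3m^2}\int_z\Big[\frac{M^2}{60}\,\nabla_z^2(s_{1z}s_{z2})-\frac{4M^2\delta^{ij}-M^iM^j}{72}\,\partial_is_{1z}\,\partial_js_{z2}\Big]. \tag{3.21}$$

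Here $M=(x_1-z)/(x_1-z)^2-(x_2-z)/(x_2-z)^2$, and all derivatives act on $z$. Discs around $x_1$ and $x_2$ are excluded, of radius $r_1$ in the first term and $r_2$ in the second.

### 3.6 The linear regime

We return to all orders and arbitrary $N_c$. Let $\mathcal N=1-\mathrm{Re}\,s$, and for either kernel let

$$\mathcal K^{\rm dip}=\mathcal K(x_1,x_1)+\mathcal K(x_2,x_2)-2\mathcal K(x_1,x_2).$$

To second order in the target field, $R^{aa}(z,z')=-\mathcal N_{zz'}$. Equation (3.11) then gives

$$\dot{\mathcal N}_{12}=N_c\int_z\mathcal K_{JSJ}^{\rm dip}\,[\mathcal N_{1z}+\mathcal N_{z2}-\mathcal N_{12}]-\frac1{N_c}\int_{z,z'}\mathcal K_{q\bar q}^{\rm dip}\,\mathcal N_{zz'}. \tag{3.22}$$

In the forward case, put $\mathcal N(r)=\int_k(1-e^{ik\cdot r})D(k)\varphi(k)$ with $\varphi$ even. The bracket in (3.22) vanishes at $z=x_1$ and $z=x_2$. By (3.14), the first term is therefore

$$2N_c\int_z[V(z)-V(z-r)]^2\,\tilde\varphi(z),$$

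where $\tilde\varphi$ is the Fourier transform of $\varphi$. In the second term, the centre of the pair is integrated using Parseval's identity. Transforming to momentum space, we obtain

$$\dot\varphi(k)=4N_c\int_qD(k-q)\Big[\varphi(q)-\frac{D(q)}{2D(k)}\varphi(k)\Big]-\frac{4\alpha(k^2)}{N_c}\int_Z\Phi(k,Z)\,\mathcal N(Z). \tag{3.23}$$

The function $k^2\Phi$ is $\sum_f\int d\xi\,\frac12\mathrm{tr}A^\dagger A$, with $A$ transformed from $p$ to $Z$:

$$\Phi=\frac1{4\pi^2}\sum_f\int_0^1d\xi\,\Big[\varepsilon^2K_1^2(\varepsilon|Z|)\,(1-4u\cos^2\vartheta)+(m_f^2+4u^2k^2)\,K_0^2(\varepsilon|Z|)\Big]. \tag{3.24}$$

Here $\varepsilon^2=m_f^2+uk^2$, and $\vartheta$ is the angle between $k$ and $Z$.

The first term of (3.23) has the bootstrap form proposed by Braun and Levin [17] and derived for massless quarks in [9]. We see that this form survives for arbitrary masses. The second term is of abelian type. At lowest order it is known from QED [18] and from heavy flavour production [13, 14].

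Let us apply the kernel to $\varphi=(k^2)^{-\gamma}e^{in\phi}$, with $0<\gamma<1$ and $n\ge0$ even, and define $\omega=\dot\varphi/\varphi$. Since the mass breaks scale invariance, $\omega$ depends on $t=k^2/m^2$. At LO, $\omega=\alpha_sN_c\chi_n(\gamma)/\pi$, where

$$\chi_n(\gamma)=2\psi(1)-\psi(\gamma+\tfrac n2)-\psi(1-\gamma+\tfrac n2)$$

and $\psi$ here is the digamma function. The integrals of Appendix D give the NLO contribution of one flavour, at $\mu=m$:

$$\delta\omega=\frac{\alpha_s^2}{\pi^2}\Big[N_c\,\Omega_n-\frac{\Gamma(1-\gamma)\,\Gamma(1+\gamma)^3}{4N_c\,\gamma\,\Gamma(2+2\gamma)}\,\mathcal A_n\Big]. \tag{3.25}$$

The first function is a Mellin integral along $0<\mathrm{Re}\,\sigma<\gamma$,

$$\Omega_n=\int\frac{d\sigma}{2\pi i}\,\frac{\pi\,t^\sigma}{\sigma\sin\pi\sigma}\,\frac{\Gamma(2+\sigma)^2}{\Gamma(4+2\sigma)}\,\big[G_n(\gamma,\sigma)-\chi_0(\sigma)\big],$$

$$G_n(\gamma,\sigma)=\frac{\Gamma(\sigma)\,\Gamma(1-\gamma+\frac n2)\,\Gamma(\gamma-\sigma+\frac n2)}{\Gamma(1-\sigma)\,\Gamma(\gamma+\frac n2)\,\Gamma(1-\gamma+\sigma+\frac n2)}. \tag{3.26}$$

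The second vanishes unless $n=0$ or $n=2$:

$$\mathcal A_0=\int_0^1d\xi\,\Big(\frac t{1+ut}\Big)^{\gamma}\Big[\frac{1+\gamma}\gamma(1-2u)+\frac{1+4u^2t}{1+ut}\Big],\qquad \mathcal A_2=-\int_0^1d\xi\,u\,\Big(\frac t{1+ut}\Big)^{\gamma}. \tag{3.27}$$

For $t\to\infty$, the double pole at $\sigma=0$ dominates (3.26), and (3.27) reduces to Beta functions. This gives

$$\begin{aligned}\delta\omega\to{}&\frac{\alpha_s^2N_c}{6\pi^2}\Big[\Big(\ln t-\frac53\Big)\chi_n+\frac{\chi_n^2-\chi_n'}2\Big]\\&-\frac{\alpha_s^2}{4N_c}\,\frac{\cos\pi\gamma}{(1-2\gamma)\sin^2\pi\gamma}\;\frac{[2+3\gamma(1-\gamma)]\,\delta_{n0}-\frac12\gamma(1-\gamma)\,\delta_{n2}}{(3-2\gamma)(1+2\gamma)}.\end{aligned} \tag{3.28}$$

After the coupling is converted back to the scale $\mu$, this is the known massless quark part of the NLO eigenvalue [19], whose $\gamma$ is our $1-\gamma$. The agreement tests both kernels of (3.11), including their normalization.

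For $t\to0$ and $n=0$, the nearest pole to the right of the contour is at $\sigma=\gamma$, and $\mathcal A_0\to t^\gamma(2+5\gamma)/3\gamma$. Hence

$$\delta\omega=\frac{\alpha_s^2}{\pi^2}\,\frac{\Gamma(1-\gamma)\,\Gamma(1+\gamma)^3}{\gamma^2\,\Gamma(2+2\gamma)}\Big[\frac{(1+\gamma)N_c}{2(3+2\gamma)}-\frac{2+5\gamma}{12N_c}\Big]\Big(\frac{k^2}{m^2}\Big)^{\gamma}+O(t\ln t). \tag{3.29}$$

At the BFKL saddle point $\gamma=\frac12$, the leading term is linear in the inverse mass:

$$\delta\omega\simeq\frac{3(N_c^2-2)}{64N_c}\,\alpha_s^2\,\frac{|k|}{m}.$$

This does not conflict with (3.19), since $\mathcal N\sim|r|^{2\gamma}$ does not describe a smooth target. As in the massless case [9], the $N_c$ part of $\delta\omega$ depends on which distribution is taken to be a pure power. The $1/N_c$ part does not, so the fractional power cannot be removed by that choice.

## 4 Conclusions

We have derived the JIMWLK Hamiltonian with arbitrary quark masses to all orders in $\alpha_sN_f$. Its kernels are built from the dressed propagator $D(k)$ and the elementary function (3.9). At NLO the result completes the calculation of [15]: the momentum fraction integral is done in momentum space, and $\mathcal K_{JSJ}$ in coordinate space is reduced to a single integral.

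Heavy quarks decouple from the evolution slowly. Their effect is of order $\ln m/m^2$ for a smooth target, and of order $(k^2/m^2)^\gamma$ for a distribution with anomalous dimension $\gamma$. A sharp flavour threshold in the running coupling does not reproduce the new operators in (3.19).

Beyond NLO, our result contains only the highest power of $N_f$ at each order. We have not computed, for instance, the mass dependence of the $\alpha_s^3N_fN_c$ terms. Adding the gluon part of the $\beta$-function to (3.4) is natural for phenomenology, but it is a prescription and does not follow from our derivation.

## A The gluon self-energy

From (2.4),

$$\tfrac12\mathrm{tr}\,v^i=(1-2\xi)p^i,\qquad \tfrac12\mathrm{tr}\,v^{i\dagger}v^j=(p^2+m^2)\delta^{ij}-4u\,p^ip^j.$$

The first trace is odd in $p$, which proves the second relation in (3.2).

For the first relation, let $I(\varepsilon^2)=\int_p(p^2+\varepsilon^2)^{-1}$. In $d$ dimensions $I\propto(\varepsilon^2)^{d/2-1}$ and $\int_pp^2/E=-\varepsilon^2I$. For one flavour,

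$$(v^i/u,v^j/E)=\delta^{ij}\int_0^1d\xi\,\Big[-k^2I(\varepsilon^2)+\frac4d\,\varepsilon^2I(\varepsilon^2)\Big].$$

The counter term $\Delta$ removes the value at $k=0$. Since $\partial_\xi\varepsilon^2=(1-2\xi)k^2$, integration by parts gives

$$\int_0^1d\xi\,\big[\varepsilon^2I(\varepsilon^2)-m^2I(m^2)\big]=\frac d4\,k^2\int_0^1d\xi\,(1-2\xi)^2\,I(\varepsilon^2).$$

The subtracted self-energy is therefore $\alpha_0k^2\int d\xi\,[1-(1-2\xi)^2]\,I=\alpha_0k^2\int d\xi\,4u\,I$. This is $\alpha_0k^2\Pi$.

## B Computation of $\delta\mathcal K_{JSJ}$

In this Appendix and the next, $V=-(\alpha_s/2\pi)\ln|X|+\text{const}$ is the LO potential. One flavour changes $D$ by $\alpha_s^2P/(\pi k^2)$ and $1/D$ by $-k^2P/\pi$. Using $\ln(1+k^2/M^2)/k^2=\int_{M^2}^\infty ds/[s(s+k^2)]$, we find

$$\delta V(X)=\frac{\alpha_s^2}{2\pi^2}\int_0^1d\xi\,u\int_{m^2/u}^\infty\frac{ds}s\,K_0(\sqrt s\,|X|). \tag{B.1}$$

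Define

$$g_1(x)=8\int_0^1d\xi\,u\,K_0(x/\sqrt u),\qquad h(x)=-\tfrac18\,x\,g_1'(x).$$

Then

$$\nabla\delta V=-\frac{\alpha_s^2}{8\pi^2}\,g_1(m|X|)\,\frac X{X^2},\qquad \nabla^2\delta V=-\frac{\alpha_s^2}\pi\,\tilde P,\qquad \tilde P(Z)=-\frac{h(m|Z|)}{\pi Z^2}\quad(Z\ne0).$$

The Fourier transform $\tilde P$ of $P$ has zero total integral, because $P(0)=0$. By Appendix A, our $g_1$ describes the same loop as the double integral in [15], so the two are equal.

We vary (3.14) to first order and use

$$\nabla_z^2[V(X)V(Y)]=\alpha_s\mathcal K^{\rm LO}-\alpha_sV(x-y)\,[\delta^2(X)+\delta^2(Y)].$$

The delta functions cancel, leaving

$$\delta\mathcal K_{JSJ}=\Big\{\frac2{\alpha_s}\nabla\delta V(X)\cdot\nabla V(Y)+\frac{\alpha_s}\pi\tilde P(X)\,[V(x-y)-V(Y)]+(x\leftrightarrow y)\Big\}-\frac{\alpha_s}\pi\,\tilde P*\mathcal K^{\rm LO}.$$

The convolution is $\int_Z\frac{h}{\pi Z^2}\,[\mathcal K^{\rm LO}(z)-\mathcal K^{\rm LO}(z+Z)]$. For its angular integral, write $X\cdot Y/(X^2Y^2)=\mathrm{Re}\,1/(\mathsf X\bar{\mathsf Y})$ and expand in geometric series. At $Z^2=s$,

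$$\Big\langle\frac1{(\mathsf X-\mathsf Z)(\bar{\mathsf Y}-\bar{\mathsf Z})}\Big\rangle=\frac{\theta(X^2-s)-\theta(s-Y^2)}{\mathsf X\bar{\mathsf Y}-s}.$$

This proves (3.16).

To obtain (3.17), put $u=1/(4\cosh^2\tau)$. Then $g_1=2F_2$, where

$$F_j(x)=\int_0^\infty d\tau\,\frac{K_0(2x\cosh\tau)}{\cosh^{2j}\tau}.$$

The standard product formula gives $F_0=\frac12K_0^2$, and Bessel's equation gives $(x\partial_x)^2F_j=4x^2F_{j-1}$. Each step has a unique decaying solution. Using $K_0'=-K_1$ and $(xK_1)'=-xK_0$, one verifies that

$$F_1=x^2(K_0^2-K_1^2)+xK_0K_1,$$

and that $2F_2$ is the expression in (3.17).

As $m\to0$, $h\to\frac16$ and $g_1\to\frac43K_0-\frac{10}9$. With $\mu$ restored, (3.16) becomes

$$\frac{\alpha_s^2}{24\pi^3}\Big\{\frac{(X-Y)^2}{X^2Y^2}\ln(X-Y)^2-\frac{\ln Y^2}{X^2}-\frac{\ln X^2}{Y^2}+\frac{X\cdot Y}{X^2Y^2}\Big(2\ln\frac{c_0^2}{\mu^2}-\frac{10}3\Big)\Big\}.$$

This is the contribution of one flavour to Eq. (4.3) of [20].

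## C The heavy quark expansion

### C.1 The $\mathcal K_{JSJ}$ term

Take $f=\mathcal J$ in (3.14). It is a constant plus a smooth function of compact support. The first-order variation is

$$\delta V(x-y)[f(x)+f(y)]+\frac1{\alpha_s}\int_z\big[\delta V(X)V(Y)+V(X)\delta V(Y)\big]\nabla^2f-\int_zV(X)V(Y)\,\delta D^{-1}f.$$

The first term is exponentially small for $x\ne y$ and absent for $x=y$.

Let $\kappa=\alpha_s/(30\pi m^2)$. Since $P=t/30+O(t^2)$,

$$\delta D^{-1}f=-\frac{\kappa}{\alpha_s}\nabla^4f+O(m^{-4}),$$

with exponentially small tails outside the support. By (B.1), $\delta V/(\alpha_s\kappa)$ is a radial probability density of width $1/m$. For $x\neq y$, the variation is therefore

$$\kappa\,V(x-y)\big[\nabla^2f(x)+\nabla^2f(y)\big]+\frac\kappa{\alpha_s}\int_zV(X)V(Y)\,\nabla^4f+o(m^{-2}). \tag{C.1}$$

By (3.14) at LO, this equals $\kappa\int_z\mathcal K^{\rm LO}\,\nabla^2f$. Substituting $\nabla^2f=-2J_L\nabla^2S_AJ_R$ gives the first term of (3.19).

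For $x=y$, the factor $V(x-y)$ in (C.1) is replaced by the average of $V$ over the density $\delta V$. We call this average $V(r_1)$. We have

$$\int_X\frac{K_0(\sqrt s\,|X|)}{2\pi}\,\ln X^2=\frac1s\ln\frac{c_0^2}s,\qquad \frac{\int d\xi\,u^2\ln(1/u)}{\int d\xi\,u^2}=\frac{47}{30}.$$

Hence $\ln r_1^2=\ln(c_0^2/m^2)-1-\frac{47}{30}$, as stated in (3.20). Finally, Green's identity outside a disc of radius $r_1$ gives, for any smooth $F$ of compact support,

$$2V(r_1)F(x)+\frac1{\alpha_s}\int_zV(X)^2\,\nabla^2F=\int_{|X|>r_1}\mathcal K^{\rm LO}F+o(1).$$

Taking $F=\nabla^2f$ yields the restriction $|X|>r_1$.

### C.2 The $\mathcal K_{q\bar q}$ term

At fixed $\xi$ we integrate over $Z$ and the centre $z_c=\xi z+\bar\xi z'$, with unit Jacobian. The functions $K_0(m\Xi)$ and $K_1(m\Xi)/\Xi$ are decreasing and convex in $\Xi^2$, and $K_0<K_1$. Equation (3.18) then implies

$$|\psi|\le C\,mK_1(m|Z|)\,\min\Big\{\frac1{|W|},\ \frac{\sqrt{1+m|Z|}}{\sqrt u\,|Z|}\Big\}. \tag{C.2}$$

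Replacing $R$ by $Z^iZ^jR_{ij}(z_c)$ leaves a remainder $O(|Z|^3)$. By (C.2), this remainder contributes $O(m^{-3}\ln m)$.

At fixed $mZ$ and $W\ne0$, the terms of (3.18) containing $\Xi$ vanish as $m\to\infty$. Let $X$ and $Y$ now be measured from $z_c$. Since $\int d\xi\,4u=\frac23$, the kernel tends to

$$\frac{\alpha_s^2m^2}{8\pi^4}\,\frac{X^kY^l}{X^2Y^2}\Big[\big(K_0^2+K_1^2\big)\delta^{kl}-\frac23K_1^2\,\frac{Z^kZ^l}{Z^2}\Big],$$

where the Bessel functions have argument $m|Z|$. Equation (D.2) gives $\int x^3K_0^2\,dx=\frac13$ and $\int x^3K_1^2\,dx=\frac23$. The second moment of the limiting kernel is therefore

$$\int_ZZ^iZ^j\,\mathcal K_{q\bar q}\to\frac{\alpha_s^2}{72\pi^3m^2}\,\frac{8\delta^{ij}X\cdot Y-X^iY^j-X^jY^i}{X^2Y^2}. \tag{C.3}$$

For $x\ne y$, the factor $1/(|X||Y|)$ is locally integrable. Dominated convergence with (C.2) then gives the second term of (3.19).

For $x=y$, the same argument applies to $R_{ij}(z_c)-R_{ij}(x)\,\theta(\varrho-|X|)$, for any fixed radius $\varrho$. By rotational symmetry, the remaining piece involves only the number

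$$Q(\varrho)=\int_{|X|<\varrho}\int_ZZ^2\,\mathcal K_{q\bar q}.$$

To compute it, replace $D$ by $\alpha_s/(k^2+\lambda^2)$ and let $\lambda\to0$. Parseval's identity gives the integral over all $X$:

$$Q(\infty)=2\alpha_s^2\int_k\frac{k^2}{(k^2+\lambda^2)^2}\int_ZZ^2\,\Phi,\qquad \int_ZZ^2\,\Phi=\frac1{2\pi}\int_0^1d\xi\,\Big[\frac{2(1-2u)}{3\varepsilon^2}+\frac{m^2+4u^2k^2}{3\varepsilon^4}\Big].$$

The $k$ integral is elementary. Using $\int d\xi\,\ln(1/u)=2$ and $\int d\xi\,u\ln(1/u)=\frac5{18}$, we get

$$Q(\infty)=\frac{\alpha_s^2}{4\pi^2m^2}\int_0^1d\xi\,\Big[\Big(1-\frac43u\Big)\Big(\ln\frac{m^2}{u\lambda^2}-1\Big)-\frac13+\frac43u\Big]=\frac{7\alpha_s^2}{36\pi^2m^2}\Big[\ln\frac{m^2}{\lambda^2}+\frac{41}{21}-1\Big].$$

For $|X|>\varrho$ we may use the trace of (C.3), with $1/X^2$ replaced by $\lambda^2K_1^2(\lambda|X|)$. The corrections vanish with $\lambda$ or are exponentially small in $m\varrho$. This region contributes

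$$\frac{7\alpha_s^2}{36\pi^2m^2}\Big[\ln\frac{c_0^2}{\lambda^2\varrho^2}-1\Big].$$

The difference is

$$Q(\varrho)=\frac{7\alpha_s^2}{36\pi^2m^2}\,\ln\frac{\varrho^2}{r_2^2},$$

with $r_2$ given by (3.20). This is exactly the integral of the trace of (C.3) over $r_2<|X|<\varrho$, which completes the derivation of (3.19).

## D Integrals

Equation (3.18) uses

$$\int_{k,p}\frac{e^{ik\cdot W+ip\cdot Z}}E=\frac{mK_1(m\Xi)}{4\pi^2u\,\Xi},\qquad \int_{k,p}\frac{k^i}{k^2}\,\frac{e^{ik\cdot W+ip\cdot Z}}E=\frac{iW^i}{4\pi^2W^2}\big[K_0(m|Z|)-K_0(m\Xi)\big]. \tag{D.1}$$

The first is a four-dimensional Euclidean propagator. The second is verified by taking its divergence in $W$.

We also use the standard formulas

$$\int_0^\infty dx\,x^{s-1}K_\nu^2(x)=\frac{2^{s-3}}{\Gamma(s)}\,\Gamma\big(\tfrac s2\big)^2\,\Gamma\big(\tfrac s2+\nu\big)\,\Gamma\big(\tfrac s2-\nu\big), \tag{D.2}$$

$$\int_ke^{ik\cdot Z}\,\frac{e^{in\phi_k}}{(k^2)^a}=\frac{i^n}{4^a\pi}\,\frac{\Gamma(1-a+\frac n2)}{\Gamma(a+\frac n2)}\,(Z^2)^{a-1}e^{in\phi_Z}. \tag{D.3}$$

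**The function $\mathcal A_n$.** Equation (D.3) with $a=1+\gamma$ gives

$$\mathcal N(Z)=\frac{\alpha_s\,\Gamma(1-\gamma)}{4\pi\,\Gamma(1+\gamma)}\Big(\frac{Z^2}4\Big)^\gamma\times\begin{cases}1/\gamma,&n=0,\\ e^{2i\phi_Z}/(1+\gamma),&n=2.\end{cases}$$

In (3.24), $4u\cos^2\vartheta=2u+u(e^{2i\vartheta}+e^{-2i\vartheta})$, so no other $n$ contributes. The radial integrals follow from (D.2) with $s=2+2\gamma$, and yield (3.27).

**The function $\Omega_n$.** The Mellin representation of the logarithm in (3.5) gives

$$P(t)=\int\frac{d\sigma}{2\pi i}\,\frac{\pi\,t^\sigma}{\sigma\sin\pi\sigma}\,\frac{\Gamma(2+\sigma)^2}{\Gamma(4+2\sigma)},\qquad 0<\mathrm{Re}\,\sigma<1.$$

We insert this into the first-order variation of (3.23). For the real term, (D.3) and the convolution theorem give

$$\int\frac{d^2q}\pi\,\frac{\varphi(q)}{[(k-q)^2]^{1-\sigma}}=G_n(\gamma,\sigma)\,(k^2)^\sigma\varphi(k).$$

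For the virtual term we need the convergent integral

$$\int\frac{d^2q}\pi\,\frac{k^2\big[(q^2)^\sigma+((k-q)^2)^\sigma-(k^2)^\sigma\big]}{q^2(k-q)^2}=2\chi_0(\sigma)\,(k^2)^\sigma.$$

To prove it, set $k^2=1$ and multiply the integrand by $[q^2(k-q)^2]^\delta$. The integral becomes $2G_0(1-\sigma-\delta,\delta)-G_0(1-\delta,\delta)$. Now $G_0(\gamma,\delta)=1/\delta+\chi_0(\gamma)+O(\delta)$ and $G_0(1-\delta,\delta)=2/\delta+O(\delta^2)$. The limit $\delta\to0$ gives the stated result, and hence (3.26).
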